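# Shortest Non-Trivial Cycles of Directed Surface Graphs in $O(gn\log g\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a randomized $O(gn\log g\log n)$ time algorithm that finds a shortest non-contractible cycle, and a shortest non-separating cycle, in a weighted directed graph embedded on a surface of genus $g$. The best published bounds for these problems are $O(g^3n\log n)$ and $O(g^2n\log n)$, respectively. Under the $k$-Cycle Hypothesis, the exponent of $g$ cannot be lowered further while keeping the dependence on $n$ near-linear.

## 1 Introduction

A cycle in a graph embedded on a surface is *contractible* if it can be continuously deformed to a point. It is *separating* if cutting along it disconnects the surface. The *shortest non-contractible cycle* and *shortest non-separating cycle* problems ask for a cycle of minimum length that lacks the respective property. In undirected graphs of size $n$ and genus $g$, both problems can be solved in $O(g^2n\log n)$ time [5]. In directed graphs, the fastest published algorithms that are near-linear in $n$ take $O(g^2n\log n)$ time for non-separating cycles [10] and $O(g^3n\log n)$ time for non-contractible cycles [13]. We solve both problems in $O(gn\log g\log n)$ time.

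**Undirected surface graphs.** Thomassen [21] gave the first polynomial algorithm, and Erickson and Har-Peled [11] reduced its running time to $O(n^2\log n)$. Kutz [16] obtained $g^{O(g)}n\log n$ by searching portions of the universal cover. This approach was improved to $g^{O(g)}n\log\log n$ [15] and then to $2^{O(g)}n\log\log n$ [13].

The $O(g^2n\log n)$ bound is due to Cabello, Chambers and Erickson [5]. They showed how to compute, in $O(gn\log n)$ time, the distances from all vertices of one face. Their cycle algorithms make $O(g)$ such computations.

**Directed surface graphs.** Cabello, Colin de Verdière and Lazarus [6] solved both problems in $O(n^2\log n)$ and in $O(g^{1/2}n^{3/2}\log n)$ time. Erickson and Nayyeri [12] found shortest non-separating cycles in $2^{O(g)}n\log n$ time. Erickson [10] improved this to $O(g^2n\log n)$ using $O(g)$ double covers, but needed $g^{O(g)}n\log n$ time for non-contractible cycles.

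Fox [13] found shortest non-contractible cycles in $O((g^3+gb)n\log n)$ time on orientable surfaces with $b$ boundary components. He asked whether $O((g^2+gb)n\log n)$ is possible.

A near-linear bound that is also linear in $g$ was known for the shortest cycle with no topological constraint. Mozes, Nikolaev, Nussbaum and Weimann [19] solve that problem in $O(gn\log^2 n)$ time.

**Our results and techniques.** We answer Fox's question for bounded-error algorithms, and beat the bound he asked for by a factor of $g/\log g$. Throughout, $g$ and $g+b$ are read as at least $2$ inside running times.

**Theorem 1.** *Let $G$ be a directed graph with $n$ edges and non-negative lengths, cellularly embedded on an orientable or non-orientable surface of genus $g$ with $b$ boundary components. With probability at least $2/3$, we can find*

1. *a shortest non-separating cycle in $O(gn\log g\log n)$ time, and*
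2. *a shortest non-contractible cycle and a shortest non-null-homologous cycle in $O((g+b)\,n\log g\log n)$ time.*

Every cycle that the algorithm returns is of the requested type, and only its optimality is subject to error. Hence $O(\log(1/\delta))$ repetitions reduce the error probability to $\delta$. In particular, success with high probability costs an extra factor of $\log n$, which the earlier algorithms do not pay. For large $g$, the theorem also improves the published bounds for undirected graphs.

The main step is an algorithm for the *shortest odd cycle*, where parity is given by an arbitrary $\mathbb Z_2$-cocycle. A family of $O(g)$ shortest paths meets every odd cycle. Each path can be handled by one multiple-source computation in a double cover, after a lift of the path is turned into a face. Handling the paths one at a time takes $O(g^2n\log n)$ time.

We observe that many paths can be turned into *one* face by adding handles. This increases the genus only by $O(g)$, so all of these paths together cost asymptotically no more than one. The price is that the paths become obstacles for each other. However, the optimal cycle is still found if it meets exactly one of the chosen paths. Sampling the paths at $O(\log g)$ different rates achieves this with constant probability, in the spirit of Valiant and Vazirani [22].

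The second step reduces both problems to a constant number of odd cycle computations. A non-separating cycle is odd for half of all cocycles. Random parities have been used in this way for cuts [20] and for cycle bases [2].

A separating cycle on a closed surface, on the other hand, is odd for no cocycle. Fox [13] handles such cycles by searching $O(g)$ portions of infinite cyclic covers, in one of which the cycle becomes homologically non-trivial. We show that a single random double cover has this effect with probability at least $1/4$.

**Homology bases and a lower bound.** Our odd cycle algorithm also finds a shortest homology basis of directed cycles in $\tilde O((g+b)^2n)$ time (Section 5). The published $O((g+b)^3n\log n)$ algorithm [4] is for undirected graphs. In Section 6 we show that an $O(g^{1-\varepsilon}n\operatorname{polylog} n)$ algorithm for either of our two problems would refute the $k$-Cycle Hypothesis.

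## 2 Preliminaries

This section collects known material. See [14, 18] for background on surfaces and covering spaces.

**Basic concepts.** Let $G$ be a connected graph with $n$ edges, cellularly embedded on a closed surface $\bar\Sigma$. The embedding is given by a rotation system with edge signs. We let $g$ denote the Euler genus, so $|V|-|E|+|F|=2-g$. This differs from the usual genus by a factor of at most two.

Some $b$ faces are designated as *holes*. The surface $\Sigma$ is obtained from $\bar\Sigma$ by removing an open disc from the interior of each hole.

Each edge has two opposite *darts*, each with a non-negative length. A dart that is missing from the input is given a length $M$ exceeding the sum of all input lengths. At the end we discard any cycle of length at least $M$. We may therefore assume that $G$ is strongly connected.

All walks are directed, and $\ell(W)$ denotes the length of a walk $W$. A *cycle* is a non-empty closed walk that repeats no vertex other than its first. A cycle that traverses one edge and returns along it is trivial in every sense considered here. Every other cycle is a simple closed curve.

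A closed walk is *null-homologous* if the edges that it uses an odd number of times form the boundary of a set of faces containing no hole. Equivalently, its class in $H_1(\Sigma;\mathbb Z_2)$ is zero. We use three standard facts.

- A simple closed curve is contractible if and only if it bounds a disc [9].
- A simple closed curve is separating if and only if its class in $H_1(\bar\Sigma;\mathbb Z_2)$ is zero.
- The mod 2 intersection form on $H_1(\bar\Sigma;\mathbb Z_2)$ is non-degenerate.

**Tree-cotree decompositions.** Let $T$ be a spanning tree of $G$. In $O(n)$ time we can find a spanning tree $T^*$ of the dual graph that uses no edge of $T$. The set $L$ of remaining edges has size $g$. The fundamental cycles of these edges with respect to $T$ form a basis of $H_1(\bar\Sigma;\mathbb Z_2)$ [8].

**Cocycles.** A *cocycle* is a labeling $\varphi:E\to\mathbb Z_2$ whose sum around every face other than a hole is zero. A closed walk $W$ is *odd* if the sum $\varphi(W)$ of its labels is $1$. This sum depends only on the homology class of $W$.

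We can make a cocycle vanish on $T$ without changing the parity of any closed walk. To do so, add $\pi(u)+\pi(v)$ to the label of each edge $uv$, where $\pi(v)$ is the sum of the labels on the tree path from the root to $v$. The cocycles that vanish on $T$ correspond bijectively to the linear functionals on $H_1(\Sigma;\mathbb Z_2)$.

Such a cocycle is specified by $\beta=g+\max\{b-1,0\}$ free bits and is constructed from them in $O(n)$ time. Root $T^*$ at a hole, or at any face if $b=0$. The free bits are the labels of $L$ and the parities of the non-root holes. Processing $T^*$ from the leaves up, each face determines the label of the edge to its parent. If $b=0$, the root is then even as well, since every edge appears twice on face boundaries.

Choosing the bits uniformly gives a *random cocycle*. Any non-zero homology class is odd with probability $1/2$, and any two non-zero classes are both odd with probability at least $1/4$.

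**Double covers.** For a cocycle $\varphi$, the graph $G_\varphi$ has two vertices $v^0,v^1$ for each vertex $v$ of $G$. For each edge $uv$ it has the two edges $u^iv^{i+\varphi(uv)}$, $i\in\mathbb Z_2$, with the same dart lengths as $uv$. Lifting the embedding places $G_\varphi$ on a two-sheeted covering surface $\Sigma_\varphi$ of $\Sigma$, whose holes are the faces above the holes of $G$.

Odd closed walks through $v$ are exactly the projections of walks from $v^0$ to $v^1$. Thus $G_\varphi$ is connected if and only if an odd closed walk exists. An even face lifts to two faces and an odd face lifts to one. By Euler's formula, a connected $G_\varphi$ has Euler genus at most $2g+b$ and at most $2b$ holes.

**Multiple-source shortest paths (MSSP).** We use the following result as a black box. It holds for both orientable and non-orientable surfaces.

**Lemma 1** (Cabello, Chambers and Erickson [5]). *Let $H$ be a graph with $n$ edges and non-negative dart lengths, cellularly embedded on a closed surface of genus $g$, and let $f$ be a face of $H$. With high probability, a randomized algorithm preprocesses $H$ in $O(gn\log n)$ time so that the distance from any vertex of $f$ to any vertex of $H$ can be reported in $O(\log n)$ time.*

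We stop this algorithm if it exceeds its time bound, and assume that it succeeds with probability at least $9/10$.

**Odd cycles that meet a shortest path.** Let $P$ be a shortest path on whose edges $\varphi$ vanishes. Its two lifts $P^0$ and $P^1$ consist of the vertices $v^0$ and $v^1$, respectively, for $v\in P$. The next lemma is essentially due to Erickson [10]. An exchange argument of the same kind is used for unconstrained cycles in [19]. Our version does not assume that shortest paths are unique.

**Lemma 2.** *Let $C$ be an odd cycle that meets $P$. There are a vertex $v\in P$ and a walk $Q$ from $v^0$ to $v^1$ in $G_\varphi$ such that*

1. *$\ell(Q)\le\ell(C)$,*
2. *$Q$ visits $P^0$ only at its first vertex, and*
3. *every vertex of $Q$ projects to a vertex of $C$ or of $P$.*

## 3 Our Algorithm

We first describe the algorithm for odd cycles, which establishes the following theorem.

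**Theorem 2.** *Given a cocycle $\varphi$, we can find a shortest odd cycle of $G$ with probability at least $2/3$ in $O((g+b)\,n\log(g+b)\log n)$ time. The algorithm returns either an odd cycle or nothing.*

The algorithm computes a shortest path tree $T$ from an arbitrary root and makes $\varphi$ vanish on $T$. If $\varphi$ now vanishes everywhere, there is no odd cycle and we stop. Otherwise we construct the connected graph $G_\varphi$.

**Hitting the odd cycles.** Extend $T$ to a tree-cotree decomposition. Mark both endpoints of each edge of $L$, and mark one vertex of each hole. Let $X$ be the union of the paths of $T$ from the root to the marked vertices.

**Lemma 3.** *Every odd cycle contains a vertex of $X$.*

Consider the marked vertices one at a time. For each one, take the vertices on its root path that have not been taken before. This partitions the vertices of $X$ into $q\le 2g+b$ *vertex-disjoint* paths $P_1,\dots,P_q$. Each $P_i$ is directed away from the root in $T$, so it is a shortest path on which $\varphi$ vanishes.

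**Sampling the paths.** For each $j=0,1,\dots,\lceil\log_2q\rceil$, form a sample $\mathcal S$ by including each $P_i$ independently with probability $2^{-j}$. Every non-empty sample is processed as follows.

**Merging the sample into one face.** Let $Z$ be the set of vertices of the lifts $P^0$ with $P\in\mathcal S$. We transform $G_\varphi$ into an embedded graph $H$ in three steps.

1. Add $|\mathcal S|-1$ edges that connect the first vertices of these lifts in a chain. Insert them at arbitrary positions in the rotation system. Together with the lifts, they form a tree with vertex set $Z$.
2. Contract this tree to a single vertex $z$.
3. Replace $z$ by a cycle that bounds a new face $f$. The cycle has one vertex for each edge-end at $z$, in the same cyclic order, and that edge-end is attached to it.

Let $M'$ exceed the total length of all darts of $G_\varphi$. A dart of $G_\varphi$ whose head is outside $Z$ keeps its length in $H$. Every other dart of $H$ gets length $M'$.

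Call a dart of $G_\varphi$ an *exit* if its tail is in $Z$ and its head is not. In $H$, each exit $e$ starts at its own vertex $s_e$ of $f$.

**Lemma 4.** *The graph $H$ has $O(n)$ edges and Euler genus $O(g+b)$, and can be constructed in $O(n)$ time. Let $e$ be an exit and let $y\notin Z$. The $s_e$-to-$y$ distance in $H$ equals the minimum length of a walk in $G_\varphi$ that starts with $e$, ends at $y$, and visits $Z$ only at its first vertex. If no such walk exists, the distance is at least $M'$.*

**Searching from the merged face.** We apply Lemma 1 to $H$ and $f$. For each exit $e$, with tail $v^0$, we query the distance from $s_e$ to $v^1$. Note that $v^1\notin Z$.

Let $v$ be the vertex that gives the smallest answer. We compute a shortest $v^0$-to-$v^1$ path in the unmodified graph $G_\varphi$ with Dijkstra's algorithm. Its projection is an odd closed walk, which the next lemma turns into an odd cycle.

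**Lemma 5.** *Fix a covering of $G$ with at most four sheets. Let $W$ be a closed walk with $O(n)$ darts that has a non-closed lift. In $O(n)$ time we can find a cycle of length at most $\ell(W)$ that has a non-closed lift.*

We repeat the sampling eight times and return the shortest cycle found over all samples.

### 3.1 Null-homologous cycles: an obstacle and its resolution

Applying Theorem 2 to a random cocycle finds a shortest non-null-homologous cycle with constant probability. With the holes treated as ordinary faces, it finds a shortest non-separating cycle. This does not suffice for non-contractible cycles, since the shortest one may be null-homologous and hence even for every cocycle. We detect such a cycle in a random double cover.

**Lemma 6.** *Let $C$ be a non-contractible cycle that is null-homologous in $\Sigma$, and let $\varphi$ be a random cocycle. With probability at least $1/4$, the graph $G_\varphi$ is connected and $C$ lifts to a cycle that is not null-homologous in $\Sigma_\varphi$.*

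One *round* of the algorithm for non-contractible cycles consists of two steps.

1. Choose a random cocycle $\varphi$ of $G$, and apply Theorem 2 to $(G,\varphi)$.
2. If $G_\varphi$ is connected, choose a random cocycle $\psi$ of $G_\varphi$, and apply Theorem 2 to $(G_\varphi,\psi)$. Project the resulting cycle to $G$. Apply Lemma 5 to the projection, using the four-sheeted covering $(G_\varphi)_\psi$.

We run a constant number of rounds and return the shortest cycle found.

**Many holes.** Used directly, this algorithm pays a factor of $\log(g+b)$. We reduce it to $\log g$ as follows. If $b\ge2$, fix a hole $f_0$ and partition the other holes into groups of size at most $\max\{g,2\}$. For each group, run the algorithm on the surface whose only holes are $f_0$ and the members of that group. Return the shortest cycle found. The same applies to non-null-homologous cycles.

**Lemma 7.** *A cycle is non-contractible (respectively, non-null-homologous) in $\Sigma$ if and only if it is so in at least one of these surfaces.*

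### 3.2 Correctness

**Odd cycles.** Every candidate comes from a $v^0$-to-$v^1$ path in $G_\varphi$, so it is odd even if an MSSP computation fails.

Fix a shortest odd cycle $C$, and let $h$ be the number of paths $P_i$ that it meets. By Lemma 3, $1\le h\le q$. Consider the index $j=\lceil\log_2h\rceil$, and let $p=2^{-j}$. Then $1/2<hp\le1$. The probability that the sample contains exactly one of these $h$ paths is
$$
hp(1-p)^{h-1}\;\ge\; hp\,(1-p)^{1/p-1}\;>\;\frac1{2e},
$$
where both powers are read as $1$ when $p=1$.

Suppose that this happens, and let $P$ be that path. Let $v$ and $Q$ be given by Lemma 2. Every other sampled path is disjoint from $C$ by assumption, and from $P$ by construction. By Lemma 2(3), $Q$ therefore avoids the lifts of all other sampled paths. Together with Lemma 2(2), this shows that $Q$ visits $Z$ only at its first vertex.

By Lemma 4, the query for the first dart of $Q$ returns at most $\ell(Q)\le\ell(C)<M'$, provided that the MSSP computation succeeds. Again by Lemma 4, the smallest answer is the length of a walk from $u^0$ to $u^1$, where $u$ is the vertex that the algorithm selects. Hence the cycle obtained from this sample has length at most $\ell(C)$.

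One repetition thus succeeds with probability at least $\frac9{10}\cdot\frac1{2e}>\frac17$. All eight repetitions fail with probability less than $(6/7)^8<1/3$.

**Non-separating and non-null-homologous cycles.** An odd cycle is not null-homologous. Conversely, a fixed shortest non-null-homologous cycle is odd for a random cocycle with probability $1/2$. One call to Theorem 2 therefore succeeds with probability at least $1/3$, and three independent calls suffice. When there are no holes, the non-null-homologous cycles are exactly the non-separating ones.

**Non-contractible cycles.** Every cycle produced in a round has a non-closed lift to a covering surface of $\Sigma$. A contractible closed curve has only closed lifts, so every such cycle is non-contractible.

Now fix a shortest non-contractible cycle $C$. If $C$ is not null-homologous, then Step 1 finds a cycle of length at most $\ell(C)$ with probability at least $1/3$.

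Otherwise, by Lemma 6, with probability at least $1/4$ it has a lift $C^0$ that is not null-homologous in $\Sigma_\varphi$. This lift is a cycle of length $\ell(C)$, and it is odd for $\psi$ with probability $1/2$. Step 2 then finds a cycle of length at most $\ell(C)$ with probability at least $2/3$.

In either case a round succeeds with probability at least $1/12$, so a constant number of rounds suffices. When the holes are split into groups, Lemma 7 shows that all candidates remain valid in $\Sigma$. It also provides a group in which $C$ is non-trivial, and only the run for that group needs to succeed.

### 3.3 Analysis

In the odd cycle algorithm, computing $T$, the paths $P_i$ and the graph $G_\varphi$ takes $O(n\log n)$ time. There are $O(\log(g+b))$ samples. For each sample, constructing $H$ takes $O(n)$ time, and Lemma 1 takes $O((g+b)n\log n)$ time. The $O(n)$ queries and the final run of Dijkstra's algorithm take $O(n\log n)$ time. This proves Theorem 2.

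For non-separating cycles we invoke Theorem 2 a constant number of times with $b=0$. For the other two problems there are $O(1+b/g)$ groups, each with $O(g)$ holes. For each group we invoke Theorem 2 a constant number of times, on $G$ or on a double cover of $G$. Both have $O(n)$ edges, genus $O(g)$ and $O(g)$ holes. The total time is
$$
O(1+b/g)\cdot O(gn\log g\log n)=O((g+b)\,n\log g\log n).
$$
This proves Theorem 1.

## 4 Deferred Proofs

### 4.1 Proof of Lemma 2

Let $u$ be the first vertex along $P$ that belongs to $C$. Since $C$ is odd, it lifts to a walk $\hat C$ from $u^0$ to $u^1$. Let $v^0$ be the last vertex of $\hat C$ that lies on $P^0$. Such a vertex exists because $u^0\in P^0$.

The vertex $v$ belongs to both $C$ and $P$, so it does not precede $u$ on $P$. Define $Q$ as the suffix of $\hat C$ from $v^0$ to $u^1$, followed by the subpath of $P^1$ from $u^1$ to $v^1$. Properties (2) and (3) hold by construction.

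The discarded prefix of $\hat C$ projects to a $u$-to-$v$ walk in $G$. Since $P$ is a shortest path, this prefix is at least as long as the appended subpath of $P^1$. Hence $\ell(Q)\le\ell(C)$. $\square$

### 4.2 Proof of Lemma 3

Suppose that a cycle $C$ contains no vertex of $X$. All vertices of the fundamental cycles of $L$ are in $X$, so $C$ is disjoint from these cycles. They generate $H_1(\bar\Sigma;\mathbb Z_2)$, and the intersection form is non-degenerate. Therefore $C$ has class zero in $H_1(\bar\Sigma;\mathbb Z_2)$. In other words, modulo 2 it is the boundary of a set $\mathcal F$ of faces, which may include holes.

No edge incident to a vertex of $X$ belongs to $C$. So, around each vertex of $X$, either all faces are in $\mathcal F$ or none is. Since $X$ is connected, the same alternative holds at all of its vertices.

Replacing $\mathcal F$ by its complement does not change its boundary. We may thus assume that no face incident to $X$ is in $\mathcal F$. Every hole is incident to $X$, so $\mathcal F$ contains no hole. Hence $C$ is null-homologous in $\Sigma$, and $\varphi(C)=0$. $\square$

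### 4.3 Proof of Lemma 4

Inserting an edge into a connected embedded graph decreases the number of faces by at most one. It therefore increases the Euler genus by at most two. Contracting a tree, and replacing a vertex by a facial cycle, do not change the surface. So $H$ has Euler genus at most $(2g+b)+2(q-1)=O(g+b)$.

Since $q\le|V|$, the graph $H$ has $O(n)$ edges. The cyclic order at $z$ is obtained by walking once around the contracted tree, so the construction takes $O(n)$ time.

Every dart of $H$ that enters a vertex of $f$ has length $M'$. The only dart of smaller length that leaves $s_e$ is $e$. A walk from $s_e$ to $y$ that uses no dart of length $M'$ must therefore start with $e$ and never return to $f$. Such walks correspond, with the same lengths, to the walks of $G_\varphi$ described in the lemma. If one exists, then a shortest one may be taken to be a simple path, and its length is less than $M'$. $\square$

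### 4.4 Proof of Lemma 5

Scan $W$ while keeping a simple path on a stack. When the next dart enters a vertex that is already on the stack, it closes a cycle $D$. Follow the lifts of $D$ from each of the at most four preimages of that vertex. If one of them is not closed, return $D$.

Otherwise remove $D$ from $W$ and continue. The removal does not change the last vertex of any lift of $W$. If no cycle were ever returned, $W$ would be reduced to the empty walk, and all of its lifts would be closed. This contradicts the assumption.

Each dart is handled $O(1)$ times. The returned cycle consists of darts of $W$, so its length is at most $\ell(W)$. $\square$

### 4.5 Proof of Lemma 6

Since $C$ is null-homologous, it separates $\Sigma$ into two connected surfaces $A$ and $B$ that meet along $C$, where $A$ contains no hole. Since $C$ is non-contractible, $A$ is not a disc. Hence the interior of $A$ contains a simple closed curve $\alpha$ that does not separate $A$. This curve does not separate $\Sigma$ either, so its homology class is non-zero. If $b=0$, the same argument gives such a curve $\alpha'$ in $B$.

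Consider the event that $\varphi(\alpha)=1$ and, if $b=0$, also $\varphi(\alpha')=1$. It has probability at least $1/4$, and it implies that $G_\varphi$ is connected. We show that it implies the rest of the claim.

Since $\varphi(C)=0$, the preimage of $C$ consists of two disjoint cycles $C^0$ and $C^1$. Let $\hat A$ and $\hat B$ be the preimages of $A\setminus C$ and $B\setminus C$. A double cover of a connected surface is connected if and only if some closed curve has a non-closed lift. Thus $\hat A$ is connected, and its closure contains both $C^0$ and $C^1$. There are two cases.

1. *$\hat B$ is connected.* Then $\Sigma_\varphi\setminus C^0=\hat A\cup C^1\cup\hat B$ is connected. So $C^0$ is non-separating, and in particular it is not null-homologous.

2. *$\hat B$ is disconnected.* Then $b\ge1$, since otherwise $\varphi(\alpha')=1$ would make $\hat B$ connected. The set $\hat B$ consists of two copies $B^0$ and $B^1$ of $B\setminus C$, where $B^i$ is adjacent to $C^i$. The two sides of $C^0$ are $B^0$ and $\hat A\cup C^1\cup B^1$. All holes of $\Sigma$ lie in $B$, so both sides contain a hole. Hence $C^0$ is not null-homologous. $\square$

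### 4.6 Proof of Lemma 7

Each of the surfaces contains $\Sigma$. A cycle that is contractible or null-homologous in $\Sigma$ therefore remains so in all of them.

For the converse, first let $C$ be non-null-homologous in $\Sigma$. If $C$ is non-separating, then it is non-null-homologous in all of the surfaces. Otherwise both sides of $C$ contain a hole, so $C$ separates $f_0$ from some hole $f$. Then $C$ is non-null-homologous in the surface of the group of $f$.

Now let $C$ be non-contractible in $\Sigma$. If it is not null-homologous, the previous paragraph applies, because contractible curves are null-homologous. Otherwise one side of $C$ contains no hole and is not a disc. The other side contains all the holes, including $f_0$. So $C$ bounds a disc in none of the surfaces, and it is non-contractible in all of them. $\square$

## 5 Shortest Homology Bases

A *directed homology basis* is a set of $\beta$ directed cycles whose classes form a basis of $H_1(\Sigma;\mathbb Z_2)$. Such a basis exists whenever the input graph is strongly connected. Theorem 2 accepts any cocycle, so it can be plugged into de Pina's method [7], which was applied to undirected surface graphs in [4].

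**Theorem 3.** *In a strongly connected graph, a directed homology basis of minimum total length can be found with probability at least $2/3$ in $O((g+b)^2\,n\log^2(g+b)\log n)$ time.*

*Proof.* For $i=1,\dots,\beta$, choose a non-zero linear functional $\varphi_i$ that vanishes on $C_1,\dots,C_{i-1}$. Let $C_i$ be a shortest cycle that is odd for $\varphi_i$. Such a cycle exists in the input graph, because its directed cycles span the homology group.

Suppose that a minimum basis $\mathcal B$ contains $C_1,\dots,C_{i-1}$. Write the class of $C_i$ as a sum of classes of cycles of $\mathcal B$. Some cycle $D$ in this sum is odd for $\varphi_i$. Then $D$ is not among $C_1,\dots,C_{i-1}$, and $\ell(C_i)\le\ell(D)$. Replacing $D$ by $C_i$ gives a minimum basis containing $C_1,\dots,C_i$. By induction, $C_1,\dots,C_\beta$ is a minimum basis.

We compute each $C_i$ by $O(\log(g+b))$ runs of Theorem 2, so that the error probability is at most $1/(3\beta)$. We represent the class of $C_i$ by its values under the $\beta$ cocycles that have a single free bit set, which takes $O(\beta n)$ time. Incremental Gaussian elimination yields all the $\varphi_i$ in $O(\beta^3)=O(\beta^2n)$ time. The runs of Theorem 2 dominate these costs. $\square$

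## 6 The Dependence on the Genus

The *$k$-Cycle Hypothesis* [3, 17] states that for every $\varepsilon>0$ there is a constant $k$ such that no randomized algorithm detects a directed cycle with exactly $k$ edges in an $m$-edge digraph in $O(m^{2-\varepsilon})$ time.

**Theorem 4.** *Assume the $k$-Cycle Hypothesis, and let $a,c\ge0$ satisfy $a+c<2$. Then no randomized $O(g^an^c)$ time algorithm finds a shortest non-contractible cycle, or a shortest non-separating cycle, in directed graphs. This holds even for unit lengths and closed orientable surfaces.*

*Proof.* Let $D$ be a digraph with $m$ edges and no isolated vertices. Following [1], color its vertices randomly with elements of $\mathbb Z_k$, and keep only the edges that increase the color by one. The number of edges of every remaining cycle is a multiple of $k$. A fixed $k$-cycle survives with probability at least $k^{1-k}$, which is a constant.

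Subdivide each remaining edge $e$ by a new vertex $x_e$. Attach to $x_e$ a new directed cycle $R_e$ with $2k+1$ edges. Make the underlying graph connected by adding directed paths with $2k+1$ edges each. Choose a rotation system in which, at every $x_e$, the two edges of $R_e$ alternate with the two halves of $e$. This embeds a graph with $n=O(km)$ edges on a closed orientable surface of genus $O(km)$.

A cycle with at most $2k$ edges cannot use any of the added cycles or paths, so it is a subdivided $k$-cycle of $D$. Conversely, consider a surviving $k$-cycle and one of its edges $e$. The subdivided cycle meets $R_e$ only at $x_e$, where the two cross. It is therefore non-separating, and hence also non-contractible.

For either problem, the optimum is thus $2k$ if and only if a $k$-cycle survived. An $O(g^an^c)$ algorithm, repeated a constant number of times, would detect $k$-cycles in $O(m+m^{a+c})$ time for every fixed $k$. This contradicts the hypothesis. $\square$

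The hard instances have genus linear in $n$. Theorem 4 therefore settles the exponent of $g$ in bounds of the form $\tilde O(g^an)$, but does not exclude a bound such as $\tilde O(n+g^2)$ for directed graphs. We also do not know how to match Theorem 1 deterministically.
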